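\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{ddef}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sep}{\mathcal{S}}
\newcommand{\supp}{\mathcal{Z}}
\newcommand{\dic}{\mathcal{D}^{\delta}}
\newcommand{\ndic}{\mathcal{D}^{\iota}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Strict logarithmic models in the complex plane}
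\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A logarithmic model reproduces the reduction of singularities, the isolated separatrices and the Camacho-Sad indices of a dicritical singularity, except at finitely many escape points. We determine how far these points can be removed in the complex case. All of them disappear after an equisingular change of the data. For given residues, the data that need no change have codimension equal to the genus of the Milnor fibre of an explicit plane curve. If the analytic data are kept fixed, one escape point per dicritical component suffices, and this bound is optimal. In particular, some foliations of generalized curve type have no strict logarithmic model. We also give a local-to-global criterion for the existence of a strict model, and characterize the sets of zeroes and poles of meromorphic germs with given dicritical divisors.
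\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is devoted to one question:

\medskip
\noindent{\it Can a dicritical singularity in the complex plane be modelled by a closed logarithmic $1$-form without escape points?}
\medskip

\noindent
Let $\F$ be a germ of foliation at $(\C^2,0)$ of generalized curve type, that is, with no saddle-nodes in its reduction of singularities. A logarithmic model of $\F$ is a foliation $\sum\lambda_i\,df_i/f_i=0$ that shares the reduction, the isolated separatrices and the Camacho-Sad indices of $\F$. The model is allowed to be singular, or tangent to the divisor, at finitely many points of the dicritical components. These are its \emph{escape points}, and the model is \emph{strict} when there are none.

Non-dicritical generalized curves have logarithmic models by Corral \cite{Co}; see \cite{CS} for the real case and \cite{CC21} for higher dimensions. Cano and Corral \cite{CC06} constructed models with escape points in the dicritical case. They observed that the escape set depends on the analytic type of the poles (see their Example 19, and \cite{CHH}). Bretas and Mol \cite[Th.~A]{BM} extended the construction to abstract data, called dicritical triplets, which need not come from a foliation. They also proved that, for real foliations, all real escape points can be eliminated \cite[Th.~D]{BM}. Their method moves these points off the real locus, so it does not apply over $\C$. To our knowledge, the complex question had not been settled.

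The answer depends on how much of the analytic structure is prescribed. In Section \ref{sec-residues} we keep all of it and sharpen \cite[Th.~A]{BM}: every triplet has a model with at most one escape point on each dicritical component, at a position of our choice (Theorem \ref{teo-one}). For a foliation, none is needed on components of valence at most two.

In Section \ref{sec-strict} we fix the residues and let the data vary in their equisingularity class. Theorem \ref{teo-codim}, our main result, says that every class contains data with a strict model, and that these data have codimension exactly
\[
g=\delta(G)-r+1 .
\]
Here $G$ is a curve with $r$ branches read from the dual graph, and $\delta(G)$ is its delta invariant. All members of the class have strict models if and only if $G$ is empty, smooth or a node.

In Section \ref{sec-foliations} we return to a given foliation and allow any of the dicritical separatrices of the model to be poles. If $\F$ is logarithmic near each connected component of the invariant divisor, then it has a strict model (Theorem \ref{teo-local}). Some hypothesis is needed, since the generalized curve defined by
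\begin{equation}\label{eq-omega}
\omega=(y^2-x^3)(y^2-x^3+x^2y)(2x\,dy-3y\,dx)+x^7(2y\,dx-x\,dy)
\end{equation}
has no strict logarithmic model. Thus the complex analogue of \cite[Th.~D]{BM} is false. Theorem \ref{teo-counter} shows moreover that the bound of Theorem \ref{teo-one} is optimal for any number of dicritical components.

Finally, \cite[Th.~B]{BM} produces meromorphic germs with given dicritical divisors whose zeroes and poles contain a given curve. Theorem \ref{teo-mero} decides when they can be equal to that curve. Other constructions with prescribed dicritical divisors are found in \cite{CC11,AV}.

The technique of gluing foliated neighborhoods and then blowing down goes back to Lins Neto \cite{LN}. Approximation by rational data along a dicritical component appears in the work of Calsamiglia and Sad \cite{CaS}. Our strict forms usually vanish along curves; for meromorphic functions these are the multiple components of fibres, considered by Genzmer and Mol \cite{GM} in another problem.

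\section{Dicritical quadruplets and escape points}

\subsection{The data}
We recall the objects of \cite{BM} at the last level of the sequence of blow-ups, which determines the other levels. Let $\pi:(M,\D)\to(\C^2,0)$ be a non-trivial sequence of point blow-ups. A \emph{curvette} of a component of $\D$ is a smooth germ of curve transverse to it at a smooth point of $\D$. Branches are identified with their strict transforms, and functions and forms with their pull-backs.

A \emph{dicritical duplet} consists of $\pi$, a partition of the components of $\D$ into \emph{invariant} ones and pairwise disjoint \emph{dicritical} ones, and a finite set $\sep$ of disjoint curvettes. The unions of the two kinds of components are denoted by $\ndic$ and $\dic$, and $\supp=\ndic\cup\sep$ is the \emph{support}. We require that each connected component of $\ndic$ meet $\sep$, and that
\[
e_D:=D\cdot\supp-2\geq0\qquad\text{for every dicritical }D .
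\]
The minimality of $\pi$, also required in \cite{BM}, will play no role.

A \emph{dicritical triplet} $\TT$ is a duplet with indices $I_p(C)=1/I_p(C')\in\C^*\setminus\mathbb{Q}_+$ at each node $p=C\cap C'$ of $\supp$, such that $\sum_pI_p(C)=C\cdot C$ for each invariant component $C$. A \emph{dicritical quadruplet} $\QQ$ is a triplet with \emph{residues} $\lambda_C\in\C^*$, indexed by the components of $\supp$, such that
\begin{equation}\label{eq-res}
I_p(C)=-\lambda_{C'}/\lambda_C\ \text{ at each node},\qquad
\Big(\sum\lambda_CC\Big)\cdot D=0\ \text{ for all }D\subset\D .
\end{equation}
Let $f_S$ be an equation of $S\in\sep$. A \emph{$\QQ$-logarithmic form}, or logarithmic model for $\QQ$, is a form
\[
\eta=\sum_{S\in\sep}\lambda_S\frac{df_S}{f_S}+dh,\qquad h\in\OO_0 .
\]
The term $dh$ can be absorbed into one of the equations. Since the intersection form of $\D$ is non-degenerate, \eqref{eq-res} shows that the poles of $\eta$ on $M$ are the components $C$ of $\supp$, with residues $\lambda_C$.

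The restriction $\theta_D$ of $\eta$ to a dicritical component $D$ has simple poles at $D\cap\supp$ with prescribed residues. Hence it depends only on $\QQ$, and it has $e_D$ zeroes counted with multiplicity. As $\theta_D\ne0$, the faithfulness condition of \cite{BM} holds along $\pi$ (see \cite[Sec.~7]{BM}).

The foliation of $\eta$ has simple singularities with the given indices at the nodes of $\supp$. At all other points of $\D$ it is regular, and transverse to $\dic$, except possibly at the zeroes of the forms $\theta_D$.

\begin{ddef}
A zero of $\theta_D$ is an \emph{escape point} of $\eta$ if the foliation is singular or tangent to $D$ there. The form $\eta$ is \emph{strict} if it has no escape points. The quadruplet $\QQ$ is \emph{strict} if some $\QQ$-logarithmic form is.
\end{ddef}

Now let $\F$ be a generalized curve with minimal reduction $\pi$. A \emph{logarithmic model} of $\F$ is a foliation $\LL$, defined by a closed $1$-form with simple poles, satisfying two conditions. First, $\pi^*\LL$ and $\pi^*\F$ have the same invariant components in $\D$. Second, they have the same singular points on $\ndic$, all simple and non-degenerate, with the same separatrices and indices. The escape points of $\LL$ are the points of $\dic$ where $\pi^*\LL$ is singular or tangent to $\dic$.

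The isolated separatrices of $\F$, together with as few dicritical ones as possible, define a triplet \cite[Secs.~2, 3]{BM}. For this triplet $e_D=\max(\mathrm{Val}(D)-2,0)$, where the valence $\mathrm{Val}(D)$ is the number of other components of $\D$ that meet $D$. Its models are models of $\F$.

\subsection{Three classical facts}
Cohomology is taken on the germ $(M,\D)$, and $\mm=H^0(\OO(-\D))$ is the maximal ideal of $\OO_0$. A divisor is \emph{nef} if it has non-negative degree on every component of $\D$.

\smallskip\noindent
(F1) A line bundle on $(M,\D)$ is determined by its degrees on the components, and a nef one has $H^1=0$ \cite[Th.~12.1]{Li}. In particular, if $Y$ is an effective divisor supported on $\D$ and $-Y$ is nef, then $\OO_0\to H^0(\OO_Y)$ is onto. By negative definiteness, there are such $Y$ with all multiplicities and all degrees $-Y\cdot D$ as large as we wish.

\smallskip\noindent
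(F2) A germ of smooth surface along a normal crossings union of rational curves with the weighted dual graph of $\D$ blows down to $(\C^2,0)$, by Castelnuovo's criterion. The blow-downs can be done in holomorphic families \cite{FN}.

\smallskip\noindent
(F3) The parametrization of a reduced plane curve germ is finitely determined \cite{Wa}. That is, a curve whose branches have the same parametrizations up to a high enough order is carried to the given curve, branch by branch, by an automorphism of $(\C^2,0)$.

\section{Systems of residues with prescribed escape points}\label{sec-residues}

\begin{maintheorem}\label{teo-one}
Let $\TT$ be a dicritical triplet. On each dicritical component $D$ choose an effective divisor $Z_D$ of degree $e_D$, disjoint from $\supp$. There are residues, unique up to a common factor, that complete $\TT$ into a quadruplet for which each $\theta_D$ has zero divisor $Z_D$.

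Consequently, $\TT$ has a logarithmic model with at most one escape point on each dicritical component, and none when $e_D=0$. Every generalized curve has a model with at most one escape point on each dicritical component, and none on those of valence at most two.
\end{maintheorem}

\begin{proof}
Each connected component of $\supp$ is a tree of curves. On it, the first condition of \eqref{eq-res} determines the residues up to a factor. The second condition then holds for invariant $D$, because $\sum_pI_p(D)=D\cdot D$. On each dicritical $D$ there is a rational form, also unique up to a factor, with simple poles at $D\cap\supp$ and zero divisor $Z_D$.

Consider the graph whose vertices are the connected components of $\supp$ and the dicritical components, and whose edges are their intersection points. It is a contraction of the dual graph of $\D\cup\sep$, hence a tree. We can therefore adjust the factors one after another so that the form on $D$ has residue $\lambda_C$ at each point $D\cap C$. Only the first factor is free. The residue theorem gives \eqref{eq-res} for dicritical $D$, and the chosen form is $\theta_D$.

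For the remaining statements, take each $Z_D$ concentrated at one point.
\end{proof}

\section{Existence of strict quadruplets}\label{sec-strict}

Two quadruplets are \emph{equisingular} if the dual graphs of $\D\cup\sep$ are identified in a way that respects self-intersections, dicritical components and residues. We fix a quadruplet $\QQ$ and work in its class.

Extend $\pi$ by blowing up $N$ successive points along each $S\in\sep$. The sequence of all centers is the \emph{$N$-jet} of the quadruplet. Fix an order for the blow-ups. Each center after the origin is either a corner determined by the graph, or an arbitrary smooth point of the exceptional divisor on a component determined by the graph. So the $N$-jets of the quadruplets in the class form a smooth irreducible algebraic variety $\K_N$, an iterated fibration by open subsets of $\mathbb{P}^1$. It carries a universal family of sequences of blow-ups.

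\begin{ddef}
The \emph{escape curve} $G\subset(\C^2,0)$ of $\QQ$ is the image of a union of disjoint curvettes, $e_D$ of them for each dicritical $D$. We set $r=\sum e_D$ and $g=\delta(G)-r+1$, with $g=0$ if $G$ is empty.
\end{ddef}

By Milnor's formula $\mu=2\delta-r+1$, the number $g$ is the genus of the Milnor fibre of $G$. If $G$ has multiplicity $\nu$, then $\delta(G)\geq\nu(\nu-1)/2$ and $r\leq\nu$. Hence $g=0$ if and only if $G$ is empty, smooth or a node.

\begin{maintheorem}\label{teo-codim}
Let $\QQ$ be a dicritical quadruplet. For all large $N$, the strictness of a quadruplet equisingular to $\QQ$ depends only on its $N$-jet. The set $\K_N^{\rm str}\subset\K_N$ of jets of strict quadruplets has the following properties:
\begin{enumerate}
\item it is non-empty;
\item it is constructible, and its closure has pure codimension $g$;
\item it is equal to $\K_N$ if and only if the escape curve is empty, smooth or a node.
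\end{enumerate}
In particular, every dicritical triplet is equisingular to one, with the same indices, that has a strict logarithmic model.
\end{maintheorem}

The proof requires some preparation. We denote by $q$ the zeroes of the forms $\theta_D$ and by $m_q$ their orders, so that $\sum m_q=r$. Near $q$ we use coordinates $(u,t)$ with $D=\{u=0\}$, and write $\eta=dH_q$. The index $q$ is often omitted.

\subsection{Surgery}

\begin{lem}\label{lem-surgery}
Let $\eta$ be $\QQ$-logarithmic. At each $q$, let $H'_q(u,t,w)$ be a holomorphic germ, depending on a parameter $w\in(\C^l,0)$, with $H_q'(0,t,w)=H_q(0,t)$. There is a holomorphic family of quadruplets $\QQ_w$ equisingular to $\QQ$, with $\QQ_w$-logarithmic forms $\eta_w$, such that $\eta_w=dH'_q(\cdot,\cdot,w)$ in suitable coordinates at the zeroes of its restrictions to $\dic$. If $H'_q=H_q$ for $w=0$, we can take $(\QQ_0,\eta_0)=(\QQ,\eta)$.
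\end{lem}

\begin{proof}
Take a small closed disc $\Delta\subset D$ around $q$, so that $\partial_tH(0,t)\neq0$ on $\partial\Delta$. By the implicit function theorem, there is a unique holomorphic germ $\tau(u,t,w)$ along $\partial\Delta$ such that
\[
H(u,\tau(u,t,w))=H'(u,t,w),\qquad\tau(0,t,w)=t .
\]
Glue a neighborhood of $\Delta$ to a neighborhood of the closure of $\D\setminus\Delta$ by the map $(u,t)\mapsto(u,\tau)$. Do the same at every $q$.

The gluing maps fix $\D$ and preserve $u$, so $\D$ and its normal bundles are unchanged. The forms $dH'$ and $\eta$ glue to a closed form $\eta_w$ with the same poles and residues as $\eta$. Blow down by (F2). The difference between $\eta_w$ and $\sum\lambda_S\,df_{S,w}/f_{S,w}$ is closed and holomorphic off the origin, hence exact by Hartogs' theorem. When $H'=H$, the gluing is the identity.
\end{proof}

\subsection{Strictness to finite order}

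We say that $\eta$ is \emph{$j$-strict} if $\partial_uH_q\in(\partial_tH_q,u^j)$ for every $q$. This means that the algebra
\begin{equation}\label{eq-algebra}
\OO_q/(\partial_uH_q,\partial_tH_q,u^j)
\end{equation}
has the largest possible dimension, $jm_q$, so the notion does not depend on the coordinates. A strict form is $j$-strict for all $j$, because $H_q$ is a function of $t$ alone in suitable coordinates.

If $\eta$ is $j$-strict, some vector field $\partial_u+b\,\partial_t$ sends $H_q$ into $(u^j)$. Taking for $t$ a suitable first integral of this field, we obtain
\begin{equation}\label{eq-normal}
H_q=c_q+t^{m_q+1}+u^{j+1}a_q(u,t).
\end{equation}

\begin{lem}\label{lem-genus}
For any choice of coordinates $(u,t)$ at the points $q$, the image of
\[
\mm\longrightarrow V:=\bigoplus_q u\OO_q/ut^{m_q}\OO_q
\]
has codimension $g$.
\end{lem}

\begin{proof}
Let $G'=\sum m_q\{t=0\}$, so that $V=H^0(\OO_{G'}(-\D))$. We have $H^1(\OO(-\D))=0$, because $H^1(\OO)=0$ and $H^0(\OO_\D)=\C$. Thus the codimension is $\dim H^1(\OO(-G'-\D))$. By (F1), it does not change if we replace $G'$ by the strict transform of $G$, which is the normalization of $G$. In the ring of this normalization, the functions vanishing on $\D$ have colength $r$ and the image of $\mm$ has colength $\delta(G)+1$.
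\end{proof}

Choose a divisor $Y_0\geq\D$ supported on $\D$, with $-Y_0$ nef and $-Y_0\cdot D\geq2e_D$ for each dicritical $D$. \emph{We fix an integer $k$ larger than all multiplicities of $Y_0$.} It depends only on the graph.

\begin{lem}\label{lem-correct}
Given germs $b_q\in u^k\OO_q$, there is $h\in\mm$ with $h\equiv b_q\pmod{t^{m_q+1}}$ for every $q$. Consequently, a quadruplet that has a $k$-strict form is strict.
\end{lem}

\begin{proof}
The divisor $G''=\sum(m_q+1)\{t=0\}$ has degree at most $2e_D$ on each dicritical $D$, and degree zero on the other components. So $-Y_0-G''$ is nef, and $H^0(\OO(-Y_0))\to H^0(\OO_{G''}(-Y_0))$ is onto by (F1). This is the first statement.

If $\eta$ is $k$-strict, use \eqref{eq-normal} and take $b_q=-u^{k+1}a_q$. Since $h$ vanishes on $\D$, we get $H_q+h=c_q+t^{m_q+1}U_q$ with $U_q(0,t)=1$. The foliation of $\eta+dh$ near $q$ is then given by the levels of $tU_q^{1/(m_q+1)}$. It is regular and transverse to $D$.
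\end{proof}

Next choose $Y\geq(k+1)\D$ supported on $\D$, with $-Y$ nef. \emph{Let $N$ be any integer larger than all multiplicities of $Y$.}

\begin{lem}\label{lem-jet}
Suppose that two quadruplets of the class have the same $N$-jet, and let $f,f'$ be equations of corresponding branches $S,S'$. There is a unit $v\in\OO_0$ such that $f'/f\equiv v\pmod{u^{k+1}}$ at every $q$. Hence one quadruplet is strict if and only if the other is.
\end{lem}

\begin{proof}
On $M$, the curvettes $S$ and $S'$ have intersection number at least $N$, so they cut the same divisor on the scheme $Y$. The function $f'/f$ has order zero along each component of $\D$. It therefore defines an invertible section of $\OO_Y$, which lifts to $\OO_0$ by (F1).

Replacing each $f_S$ by $f'_S/v_S$ changes $H_q$ by an element of $(u^{k+1})$, up to a constant. This preserves $k$-strictness, and Lemma \ref{lem-correct} applies.
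\end{proof}

\subsection{Proof of Theorem \ref{teo-codim}}
The first statement is Lemma \ref{lem-jet}. For (1), apply Lemma \ref{lem-surgery} with $H'_q=H_q(0,t)$. The last statement of the theorem follows from (1) and Theorem \ref{teo-one}.

\smallskip\noindent
\underline{Proof of (2)}. Fix an integer $d$ so large that truncating the equations $f_S$ at degree $d$ changes neither the $N$-jet nor the germs $\log f_S$ modulo $u^{k+1}$ at the points $q$. It depends only on the graph, $k$ and $N$.

Let $\J$ be the set of pairs $\xi=(z,(f_S))$, where $z\in\K_N$ and the $f_S$ are polynomials of degree at most $d$ whose germs are equations of the branches of a quadruplet with jet $z$. For fixed $z$, each $f_S$ ranges over a Zariski open subset of a linear space, defined by lower bounds on the orders along the components of the extended sequence of blow-ups. These bounds give a divisor whose negative is nef, so by (F1) and Riemann-Roch the dimension of the space does not depend on $z$. Thus $\J$ is a Zariski open subset of an algebraic vector bundle over $\K_N$.

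Put $\eta_\xi=\sum\lambda_S\,df_S/f_S$, and let $\J^{\rm str}$ be the set of $\xi$ for which $\eta_\xi$ is $k$-strict. By truncation and Lemma \ref{lem-correct}, the projection of $\J^{\rm str}$ is $\K_N^{\rm str}$.

Regard $\eta_\xi$ as a section of $\Omega^1_M(\log\supp)$. Its zeroes on the scheme $k\dic$ form a finite scheme over $\J$, whose fibres have length at most $kr$. Equality holds exactly on $\J^{\rm str}$. So $\J^{\rm str}$ is Zariski closed and $\K^{\rm str}_N$ is constructible.

Fix $\xi_0\in\J^{\rm str}$. Take coordinates as in \eqref{eq-normal}, with $j=k$, and extend them to the nearby fibres of the universal family, keeping $D=\{u=0\}$. Weierstrass division with the parameter $\xi$ gives
\begin{equation}\label{eq-division}
\partial_uH_q=A_q\,\partial_tH_q+R_q ,
\end{equation}
where $R_q$ is a polynomial in $t$ of degree less than $m_q$. The classes of the $R_q$ modulo $u^k$ define a holomorphic map
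\[
R:(\J,\xi_0)\longrightarrow W:=\bigoplus_q\OO_q/(t^{m_q},u^k)\simeq\C^{kr},
\]
whose zero set is $\J^{\rm str}$.

At $\xi_0$, both $A_q$ and $R_q$ vanish modulo $u^k$, and $\partial_tH_q\equiv(m_q+1)t^{m_q}$. Differentiating \eqref{eq-division}, we see that a first order variation $\psi_q$ of $H_q$ produces the variation
\begin{equation}\label{eq-variation}
\dot R=\big(\partial_u\psi_q \bmod (t^{m_q},u^k)\big)_q .
\end{equation}
Note that $\partial_u$ induces an isomorphism $V/u^kV\to W$.

\begin{assertion}
On the tangent space at $\xi_0$ to the fibre of $\J\to\K_N$, the differential of $R$ has corank $g$.
\end{assertion}

\begin{proof}
A tangent vector $(\varphi_S)$ to the fibre gives $\psi=\sum\lambda_S\varphi_S/f_S$. Apply Lemma \ref{lem-jet} to $f_S$ and $f_S+\epsilon\varphi_S$, for small $\epsilon$. It shows that $\psi$ agrees modulo $u^{k+1}$, at all points $q$, with a single element of $\OO_0$. Every $h\in\OO_0$ occurs in this way: truncate $hf_S/\lambda_S$ for one $S$.

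By \eqref{eq-variation}, the image of the differential is thus identified with the image of $\mm$ in $V/u^kV$. The image of $\mm$ in $V$ contains $u^kV$ by Lemma \ref{lem-correct}, and has codimension $g$ by Lemma \ref{lem-genus}.
\end{proof}

\begin{assertion}
The map $R$ is a submersion at $\xi_0$.
\end{assertion}

\begin{proof}
Apply Lemma \ref{lem-surgery} to $\eta_{\xi_0}$, with
\[
H'_q=H_q+\sum_{i=1}^{k}\ \sum_{j=0}^{m_q-1}w_{qij}\,u^it^j,\qquad w\in(\C^{kr},0).
\]
Truncating the resulting equations gives a holomorphic map $w\mapsto\xi(w)\in\J$ with $\xi(0)=\xi_0$.

The ideal generated by the coefficients of $R_q$ modulo $u^k$ is the Fitting ideal of index $km_q-1$ of the algebra \eqref{eq-algebra}, with $j=k$, seen as a module over the parameter space. So it is independent of the coordinates, is unaffected by the truncation, and commutes with base change. We may therefore compute the ideal generated by the components of $R(\xi(w))$ from the functions $H'_q$. By \eqref{eq-variation}, it is the maximal ideal of $(\C^{kr},0)$. Hence $w\mapsto R(\xi(w))$ is a local biholomorphism.
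\end{proof}

By the second assertion, $\J^{\rm str}$ is smooth with tangent space $\ker dR$. The cokernel of the differential of $\J^{\rm str}\to\K_N$ is then the quotient of $W$ by the image of the tangent space to the fibre. By the first assertion, it has dimension $g$ at every point. So the image of each irreducible component of $\J^{\rm str}$ has codimension $g$.

\smallskip\noindent
\underline{Proof of (3)}. If $g>0$, then $\K_N^{\rm str}\neq\K_N$ by (2). Suppose that $g=0$, and take any quadruplet of the class. Every logarithmic form is $0$-strict. Assume that $\eta$ is $j$-strict, and use \eqref{eq-normal}.

By Lemma \ref{lem-genus}, there are $\ell,h\in\mm$ with $\ell\equiv u$ and $h\equiv-ua_q$ modulo $ut^{m_q}$, for all $q$. Then
\[
H_q+\ell^jh=c_q+t^{m_q+1}+u^{j+1}t^{m_q}b_q
\]
for some $b_q\in\OO_q$. The $u$-derivative of this function is divisible by $t^{m_q}$, and its $t$-derivative is $(m_q+1)t^{m_q}$ modulo $u^{j+1}$. So $\eta+d(\ell^jh)$ is $(j+1)$-strict. After $k$ steps, Lemma \ref{lem-correct} applies. \qed

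\section{Strict logarithmic models of foliations}\label{sec-foliations}

A model of a foliation may have arbitrarily many dicritical separatrices as poles, so Theorem \ref{teo-codim} does not by itself obstruct strictness. We first show that this freedom is often sufficient.

\subsection{From local to global models}

\begin{maintheorem}\label{teo-local}
Let $\F$ be a generalized curve with minimal reduction $\pi$. Suppose that, near each connected component $A$ of $\ndic$, the foliation $\pi^*\F$ is defined by a closed $1$-form with at most simple poles. Then $\F$ has a strict logarithmic model. If $\pi^*\F$ has a non-constant holomorphic first integral near each $A$, the model can be chosen with a meromorphic first integral.
\end{maintheorem}

Conversely, a strict model satisfies the hypothesis itself. So $\F$ has a strict model if and only if some foliation with the same reduction, isolated separatrices and indices is logarithmic near each $A$.

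\begin{proof}
If $\ndic$ is empty, then $\F$ is radial and is its own model. Otherwise, let $\eta_A$ be the given form near $A$. At a singular point, its residues along the two separatrices cannot be one zero and the other non-zero, since the foliation would then be regular. So the residues along the components of $A$ and the attached separatrices are either all zero or all non-zero. If they are all zero, then $\eta_A=dh_A$ with $h_A|_A=0$, because $A$ is simply connected. In that case we replace $\eta_A$ by $dh_A/h_A$. We may thus assume that they are all non-zero.

Add three further curvettes of each component of $\D$ to the isolated separatrices. We obtain a curve $\Gamma$ whose minimal embedded resolution is $\pi$. Let $n$ be an order of determinacy for $\Gamma$, as in (F3). Choose $Y$ supported on $\D$, with all multiplicities at least $n$, such that $-Y$ is nef and $H^0(\OO(-Y))\subset\mm^2$. Let $l$ exceed all multiplicities of $Y$.

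On each dicritical $D$, choose a rational form $\theta_D$ with simple poles such that $\theta_D-\eta_A|_D$ vanishes to order at least $l$ at each corner $p=D\cap A$. This is possible because extra poles are allowed. Indeed, in an affine coordinate $t$ that is finite at the corners, the forms $dt/(t-a)$, with $a$ not a corner, span all holomorphic jets at the corners. Let $\rho_D:(M,D)\to D$ be the retraction along the leaves of $\pi^*\F$, and set $\eta_D=\rho_D^*\theta_D$.

At a corner $p$, take coordinates $(u,t)$ with $D=\{u=0\}$ and $\rho_D(u,t)=t$. Both $\eta_A$ and $\eta_D$ are closed and define the foliation $dt=0$, so they involve only $t$. They have the same non-zero residue and agree to order $l$. Hence $\eta_A=\phi_p^*\eta_D$ for some germ $\phi_p(t)=t+O(t^{l+1})$.

Glue the germs $(M,A)$ and $(M,D)$ at the corners by the maps $(u,t)\mapsto(u,\phi_p(t))$. We obtain a surface $M'$ with the same weighted graph, a curve $\Gamma'$, and a closed form $\eta'$ with simple poles. Its foliation is that of $\F$ on each piece, so it has the same indices and no escape points. Blow $M'$ down by (F2).

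It remains to recover the analytic data. The scheme $Y$ is obtained by gluing its invariant and dicritical parts along finite schemes $\OO_p/(u^a,t^b)$ with $a,b<l$. The new gluing maps are the identity on these schemes. So $Y$ is isomorphic to the corresponding divisor $Y'\subset M'$, by the identity on each piece.

By (F1), the restrictions of the coordinates $x,y$ to $Y\simeq Y'$ extend to functions $x',y'$ on $M'$. These are coordinates on the blow-down, since they generate the maximal ideal of $H^0(\OO_{Y'})$, which has embedding dimension two. In these coordinates, the branches of $\Gamma'$ have the same parametrizations as those of $\Gamma$ modulo order $n$. By (F3), an isomorphism carries $\Gamma'$ to $\Gamma$ branch by branch. It lifts to their minimal resolutions $M'$ and $M$, and takes $\eta'$ to a strict model of $\F$.

For the last statement, take $\eta_A=dh_A/h_A$ for all $A$. Take $\theta_D=dP_D/P_D$, where the rational function $P_D$ agrees with $h_A|_D$ to high order at the corners. All residues are then integers, and $\exp\int\eta'$ is meromorphic.
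\end{proof}

\subsection{Unavoidable escape points}

\begin{maintheorem}\label{teo-counter}
The form \eqref{eq-omega} defines a generalized curve with no strict logarithmic model. More generally, for each $n\geq1$ there is a generalized curve with exactly $n$ dicritical components, all of valence three, such that every logarithmic model has an escape point on each of them.
\end{maintheorem}

\begin{proof}
Let $\F$ be the foliation of \eqref{eq-omega}. Put $t=y^2/x^3$, $u=x^2/y$ and $s=t-1$, so that $x=u^2t$, $y=u^3t^2$ and
\begin{equation}\label{eq-log}
\frac{\omega}{xy}=(y^2-x^3)(y^2-x^3+x^2y)\frac{dt}{t}+x^7\frac{du}{u}.
\end{equation}

\smallskip\noindent
\underline{Step 1}: \emph{reduction of singularities.} Perform the three blow-ups that resolve $y^2=x^3$, and call their components $E_1,E_2,D$. In the chart $(u,t)$ we have $D=\{u=0\}$ and $E_2=\{t=0\}$, and the foliation is given by
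\begin{equation}\label{eq-chart}
s(s+ut)\,ds+ut^2\,du .
\end{equation}
In the chart $(w,v)=(ut,1/t)$ we have $D=\{w=0\}$ and $E_1=\{v=0\}$, and the foliation is given by
\[
\big(w^2v^3-(1-v)(1-v+wv)\big)\,dv+wv^4\,dw .
\]
Thus $E_1$ and $E_2$ are invariant and $D$ is dicritical. On the part of the divisor covered by these charts, the foliation is regular and transverse to $D$, except at the point $p=\{u=s=0\}$.

Two points remain. They are the origins of the charts
\begin{equation}\label{eq-ends}
(x,y)=(ab,b)\qquad\text{and}\qquad(x,y)=(a,a^2b),
\end{equation}
and lie on $E_1$ and $E_2$ respectively. By \eqref{eq-log}, they are simple non-degenerate singularities, with principal parts $3\,da/a+db/b$ and $da/a+2\,db/b$. Their separatrices are the axes of the charts.

At $p$, give weight $2$ to $s$ and weight $3$ to $u$. The initial part of \eqref{eq-chart} is $df_6$, where $f_6=s^3/3+u^2/2$. The other terms have higher order along each of the three components that resolve the cusp $f_6=0$. So these three blow-ups reduce $p$, with the same singular points and eigenvalues as for $df_6$. In particular, the new components are invariant and there is a single separatrix $C$ at $p$. Hence $\F$ is a generalized curve whose only dicritical component is $D$, of valence three.

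\smallskip\noindent
\underline{Step 2}: \emph{the separatrix $C$.} It has an equation $f=f_6+c\,us^2+\cdots$, where the dots have weight at least $8$. The foliation is generated by
\[
X=s(s+ut)\partial_u-ut^2\partial_s=(s^2\partial_u-u\partial_s)+su\,\partial_u+\cdots .
\]
Write $Xf=Kf$. The terms of weight $6$ give $K(0)=0$, so $K=\gamma s+\cdots$. Those of weight $8$ give
\[
su^2+c(s^4-2su^2)=\gamma s\,(s^3/3+u^2/2).
\]
Therefore $\gamma=3c$ and $1-2c=3c/2$, so that $c=2/7$. A unit has no term of weight $1$. It follows that \emph{every} reduced equation $\tilde f$ of $C$ satisfies
\begin{equation}\label{eq-slope}
\lim_{s\to0}\ \frac{\partial_u\tilde f}{\partial_s\tilde f}(0,s)=\frac27 .
\end{equation}

\smallskip\noindent
\underline{Step 3}: \emph{there is no strict model.} Suppose that $\LL$ is one. On the surface obtained by the first three blow-ups, define a meromorphic function $\sigma$ by writing $\LL$ as
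\[
\frac{dt}{t}+\sigma\,du=0 .
\]
We claim that $\sigma|_D$ is holomorphic on the whole of $D$, with value $2/7$ at $p$ and value $0$ at $t=0$. This will be a contradiction.

For $t\neq0,1,\infty$, it is holomorphic because $\LL$ is transverse to $D$.

At $p$, the only invariant branch of $\LL$ is $C$. So the logarithmic form defining $\LL$ is locally $\lambda\,df/f+dh$. If $\lambda\neq0$, then $fe^{h/\lambda}$ is a first integral. If $\lambda=0$, the first integral $h-h(p)$ vanishes only on $C$, so it is a power of a reduced equation of $C$. In both cases $\LL$ is given by $d\tilde f$ for a reduced equation $\tilde f$ of $C$. By \eqref{eq-slope}, $\sigma|_D$ extends to $p$ with value $2/7$.

The curve $E_2$ is invariant, and $\LL$ is regular along it for finite $u$. So $\sigma$ is holomorphic at these points. At $u=\infty$, use the second chart of \eqref{eq-ends}, where $t=ab^2$ and $u=1/b$. There $\LL$ is given by $da/a+\beta\,db/b$ with $\beta$ holomorphic, so $\sigma\,du=(\beta-2)\,db/b$. The restriction of $\sigma\,du$ to $E_2\simeq\mathbb{P}^1$ has at most one pole, which is simple. Hence it vanishes, and $\sigma(0,0)=0$.

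Near $E_1$, write $\LL$ as $dv/v+\hat\sigma\,dw$. In the first chart of \eqref{eq-ends} we have $v=a^3b$ and $w=1/a$. The same argument shows that $\hat\sigma$ is holomorphic along $E_1$ for finite $w$, and vanishes on $E_1$. At the points of $D$ we have $dw=t\,du$, so $\sigma|_D=-(\hat\sigma/v)|_D$. This is holomorphic at $t=\infty$, and the claim is proved.

\smallskip\noindent
\underline{Step 4}: \emph{several components.} Let $\F_n$ be the germ at the origin of the foliation defined by the pull-back of $\omega$ under the rational map
\[
(x,y)\longmapsto(x,Z),\qquad Z=(y/x)^n-1 .
\]
Blow up the origin and use the coordinates $(x,z)=(x,y/x)$. At each of the $n$ points $x=0$, $z^n=1$, the map is a local biholomorphism. So the germ of the foliation there is a copy of $\F$.

At the other points of the exceptional line, the foliation is given by
\[
\Big(1-\frac{x^3}{Z^2}\Big)\Big(1-\frac{x^3}{Z^2}+\frac{x^2}{Z}\Big)\Big(2\frac{dZ}{Z}-3\frac{dx}{x}\Big)+\frac{x^7}{Z^4}\Big(2\frac{dx}{x}-\frac{dZ}{Z}\Big).
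\]
The line is invariant, and the foliation is regular at those points where $z$ is finite. At $z=\infty$, in the chart $(x,y)=(ab,b)$, it has a simple non-degenerate singularity with principal part $(2n+3)\,da/a+3\,db/b$.

So $\F_n$ is a generalized curve with $n$ dicritical components, all of valence three. Any logarithmic model of $\F_n$ induces a logarithmic model of $\F$ at each of the $n$ points. By Step 3, each of these has an escape point.
\end{proof}

\section{Complex meromorphic functions}

An exceptional component over the origin is \emph{dicritical} for a meromorphic germ $h$ if $h$ restricts to a non-constant function on it. Let $\kappa$ be a non-empty finite set of such components, regarded as divisorial valuations, and let $\sep$ be a finite set of branches. Choose $\pi$ so that the members of $\kappa$ are disjoint components of $\D$ and the members of $\sep$ are disjoint curvettes. Remove the components in $\kappa$ from $\D\cup\sep$, and let $\supp$ be the union of those connected components of the remaining curve that contain a branch of $\sep$.

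\begin{maintheorem}\label{teo-mero}
There is a meromorphic germ whose dicritical components are exactly those in $\kappa$, and whose branches of zeroes and poles are exactly those in $\sep$, if and only if $D\cdot\supp\geq2$ for every $D\in\kappa$.
\end{maintheorem}

\begin{proof}
Let $h$ be such a germ. It has no indeterminacy point on $M$, since resolving one would create a dicritical component outside $\kappa$. The support of its divisor on $M$ contains no member of $\kappa$. Each connected component of this support contains a branch of $\sep$, because the divisor has degree zero on all components of $\D$ and the intersection form is negative definite. So the support lies in $\supp$. For $D\in\kappa$, the function $h|_D$ has a zero and a pole, which are distinct points of $\supp$.

Conversely, give weight $1$ to each branch of $\sep$. Choose the weights of the exceptional components of $\supp$ so that the resulting divisor has degree zero on each of them. These weights are positive rationals, because the negative of the intersection matrix of a connected part of $\D$ has an inverse with positive entries. For each $D\in\kappa$, choose non-zero rationals with sum zero at the points of $D\cap\supp$. This is possible as there are at least two points.

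The incidence graph of the members of $\kappa$ and the connected components of $\supp$ is a forest. As in Theorem \ref{teo-one}, we rescale by rational factors so that the two sets of numbers agree at all intersection points, and then clear denominators. We get an integral divisor $\sum\lambda_CC$ with support $\supp$, of constant sign on each connected component, and of degree zero on every component of $\D$. It is the divisor of $h=\prod_{S\in\sep}f_S^{\lambda_S}$ on $M$.

The zeroes and poles of $h$ on $M$ are disjoint, so there is no indeterminacy point. The function is non-constant on each $D\in\kappa$. Any other component of $\D$ is either contained in $\supp$ or disjoint from it, so $h$ is constant on it.
\end{proof}

For a dicritical duplet, the condition of the theorem holds and the proof gives a quadruplet with integer residues. By Theorem \ref{teo-codim}, every duplet is therefore equisingular to one realized by a meromorphic function with exactly the prescribed zeroes and poles, and with no escape points.

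\section{Examples}

\begin{example}
Let $\pi$ be a single dicritical blow-up, and let $\sep$ consist of $n\geq3$ smooth transverse branches, with any admissible residues. A strict model is a radial foliation. So the quadruplet is strict if and only if the branches are lines in some coordinates. The escape curve consists of $n-2$ transverse lines, and $g=(n-3)(n-4)/2$. Theorem \ref{teo-codim} thus recovers the classical codimension of the homogeneous curves among ordinary $n$-fold points, which is the number of monomials of degree greater than $n$ in the Milnor algebra of $x^n+y^n$.
\end{example}

\begin{example}
Suppose that the first blow-up is the only dicritical one for a generalized curve $\F$, and that its component has valence at most four. The escape curve consists of at most two transverse lines. So $\F$ has a strict model, whatever its singularities on that component are. For the foliation \eqref{eq-omega}, the escape curve is an ordinary cusp and $g=1$, the smallest value for which an obstruction can exist.
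\end{example}

\begin{example}
Suppose that $\F$ becomes regular after one dicritical blow-up, with any number of tangency points of any orders. It has a holomorphic first integral near each of these points. By Theorem \ref{teo-local}, some meromorphic function has exactly the same reduction of singularities and the same isolated separatrices as $\F$, whether or not $\F$ itself has a meromorphic first integral.
\end{example}

\end{document}
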